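# Borel summation for the weakly diluted quenched Ising model in $d$ dimensions: fixed-ratio versus two-step resummation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the perturbation series for the susceptibility of the random-temperature $\phi^4$ model on an infinite lattice of any dimension, including $d=3$. We prove that its two-variable Borel image is singular along a whole half-line, on which the disorder coupling equals an instanton action. The series is therefore not Borel summable at a fixed ratio of the couplings, except possibly for a set of ratios of zero capacity. We then consider summation in the quartic coupling first and in the disorder afterwards. For weak quartic coupling the second Borel image is analytic along the entire positive axis. It reproduces the quenched susceptibility exactly in finite volume, and to every exponential order in the thermodynamic limit. Results of either kind were previously available only in zero dimensions.

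## I. Introduction

Quenched dilution changes the universality class of the three-dimensional Ising magnet [1]. Perturbative estimates of the exponents of this random Ising model (RIM) come from divergent series in two couplings, which raises two questions: (i) are the series Borel summable when the ratio of the couplings is held fixed? and, if not, (ii) does another summation recover the quenched theory?

Folk, Holovatch and Yavors'kii [2] resummed the renormalization group (RG) functions by integrating an approximant of their two-variable Borel image along rays. The random fixed point was present at two, three and four loops and disappeared at five. They suggested Borel nonsummability as a possible reason. The later six-loop studies [3,4] adopted a two-step summation instead. Both the diagnosis and the remedy rest on a model with a single site.

Here we treat both questions in any dimension and in the thermodynamic limit, for the lattice-regularized susceptibility expanded in bare couplings. Theorem 1 answers (i) in the negative and locates the obstruction exactly. Theorem 2 shows that two-step summation removes it.

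Section II recalls earlier work. Section III defines the model and rewrites its series in terms of one random walk. The two theorems are stated and proved in Section IV, and Section V deals with the effective exponent. Section VI contains conclusions. Three auxiliary estimates are proved in Appendix A.

## II. Review

*Renormalization group results.* The four-loop analysis of Ref. [2] gave $\nu=0.675$. At six loops, two-step summation gives $\nu=0.678(10)$ in the massive scheme [3] and $\nu=0.675(19)$ in minimal subtraction [4]. Simulations give $\nu=0.683(2)$ [5]. The $\sqrt\varepsilon$-expansion remains unreliable at six loops [4].

*The zero-dimensional model.* Bray et al. [6] found that the one-site free energy is not Borel summable at fixed coupling ratio. McKane [7] traced this to zeros of the partition function. Álvarez, Martín-Mayor and Ruiz-Lorenzo [8] showed that the same series is summable in two steps. These are the results closest to ours. Ref. [3] stresses that there is no proof for $d>0$, where the zeros need not stay away from the real axis.

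*Rare regions.* Localized saddle points describe Lifshitz tails [9]. Dotsenko [10] used replica instantons to derive nonperturbative terms of the RIM heuristically. The action $S$ below is the lattice version of the Lifshitz action.

*Rigorous methods.* Borel summability and large orders are well understood for pure $\phi^4$ theory [11]. We use the loop vertex expansion in the planar-chord form of Magnen and Rivasseau [12], which rests on the forest formula [13]. We combine it with random-walk methods [14,15] and correlation inequalities [14,16].

## III. The model and the random-walk representation

Let $d\ge1$ and $m>0$, and let $\Lambda\subset\mathbb Z^d$ be finite, with $\phi=0$ outside $\Lambda$. The Hamiltonian is

$$\mathcal H=\tfrac12\big(\phi,(-\Delta+m^2+\psi)\phi\big)+\frac u8\sum_x\phi_x^4 .\tag{1}$$

The $\psi_x$ are independent centred Gaussian variables of variance $w$, and $\mathbb E$ denotes their average. Replicating (1) gives the cubic Hamiltonian of Ref. [2] with $u_0=3u$ and $v_0=-3w$. Put

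$$G_\Lambda(x,y)=\langle\phi_x\phi_y\rangle,\qquad F_\Lambda(\psi)=\sum_yG_\Lambda(0,y),\qquad \chi(u,w)=\lim_{\Lambda\uparrow\mathbb Z^d}\mathbb EF_\Lambda .$$

The limit is monotone by the Griffiths inequalities. Let $\sum c_{jk}u^jw^k$ be the infinite-volume perturbation series of $\chi$. Its Borel image, in the sense of Ref. [2], is

$$B(a,b)=\sum_{j,k}\frac{c_{jk}\,a^jb^k}{(j+k)!}.\tag{2}$$

We write $\|\cdot\|$ for the $\ell^2$ norm, and $C,c$ for positive constants independent of $\Lambda$. Taking the infimum over finitely supported $f$, define

$$\kappa=\inf_{\|f\|_4=1}\big(f,(-\Delta+m^2)f\big),\qquad S=\kappa^2/2 .\tag{3}$$

Thus $S$ is the least cost $\|\psi\|^2/2$ of an impurity configuration that destabilizes $\phi=0$. Since $\|f\|\ge\|f\|_4$, we have $\kappa\ge m^2$, and $S$ increases strictly with $m$.

Let $\omega(t)$, $0\le t\le T$, be the walk with generator $\Delta$ started at $0$. Let $\ell_t(x)$ be the time it spends at $x$ up to time $t$. Put

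$$\ell=\ell_T,\qquad I=\tfrac12\|\ell\|^2,\qquad \mathcal M[\,\cdot\,]=\int_0^\infty dT\,e^{-m^2T}E_\omega[\,\cdot\,].$$

For each path we define a positive measure $\rho_n$ as follows. Sum over the non-crossing pairings of $2n$ times $0<t_1<\dots<t_{2n}<T$ into $n$ chords. Integrate over these times and over one parameter $s\in[0,1]$ per chord. Give the chord $(t_i,t_j)$ the weight $\frac12\mathbf 1[\omega(t_i)=\omega(t_j)]$.

Let $s(t,t')$ be the smallest parameter among the chords that enclose exactly one of $t,t'$, or $1$ if there is no such chord. Set

$$q=\iint_{t<t'}s(t,t')\,\mathbf 1[\omega(t)=\omega(t')]\,dt\,dt',\qquad W_u=\sum_{n\ge0}(-u)^n\!\int d\rho_n\,e^{-uq}.\tag{4}$$

There are at most $4^n$ non-crossing pairings, so the total mass obeys $|\rho_n|\le 2^nT^{2n}/(2n)!$. Hence

$$0\le q\le I,\qquad \sum_n|u|^n|\rho_n|\le e^{\sqrt{2|u|}\,T}.\tag{5}$$

**Lemma 1.** *If $u\ge0$ and $\psi$ is real with $\sqrt{2u}+\|\psi\|_\infty<m^2$, then*

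$$F_\Lambda(\psi)=\mathcal M\big[\mathbf 1_\Lambda W_u\,e^{-(\psi,\ell)}\big],\tag{6}$$

*where $\mathbf 1_\Lambda$ indicates that the path stays in $\Lambda$.*

*Proof.* Write $e^{-u\phi^4/8}=E_\sigma e^{-i\sqrt u\,\sigma\phi^2/2}$ with independent standard Gaussians $\sigma_x$. Integration over $\phi$ gives $F_\Lambda=E_\sigma[\sum_y\mathcal R_{0y}e^{V}]/E_\sigma[e^{V}]$, where

$$\mathcal R(\sigma)=(-\Delta+m^2+\psi+i\sqrt u\,\sigma)^{-1},\qquad V=\tfrac12\ln\det[\mathcal R(\sigma)\mathcal R(0)^{-1}].$$

Since $\mathcal R$ is bounded, $V$ grows at most linearly. After the replacement $V\to zV$, numerator and denominator are therefore entire in $z$.

The forest formula [12,13] expresses the coefficient of $z^n$ in their ratio as $1/n!$ times a sum over trees on $\{0,\dots,n\}$. Vertex $0$ carries $\sum_y\mathcal R_{0y}(\sigma^0)$ and vertex $i\ge1$ carries $V(\sigma^i)$. An edge $ij$ carries $\sum_x\partial_{\sigma^i_x}\partial_{\sigma^j_x}$ and a parameter $s$ integrated over $[0,1]$. The covariance of $\sigma^i_x$ and $\sigma^j_x$ is the smallest $s$ on the tree path from $i$ to $j$, and is $1$ for $i=j$.

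The derivatives are $\partial_{\sigma_x}\mathcal R_{yy'}=-i\sqrt u\,\mathcal R_{yx}\mathcal R_{xy'}$ and $\partial_{\sigma_x}V=-\frac i2\sqrt u\,\mathcal R_{xx}$. They produce the factor $(-u/2)^n$ and a sum over orderings of the edges at each vertex. The $n!$ labelings cancel $1/n!$, leaving a sum over rooted plane trees. Going around such a tree, one meets a chain of $2n+1$ resolvents whose junctions are identified by a non-crossing pairing.

The Feynman–Kac formula turns this chain into one path, and the average over the $\sigma^i$ gives $e^{-uq}$. By (5) the series converges absolutely for $|z|\le1$, so the identity holds at $z=1$. ∎

The Gaussian average of $e^{-(\psi,\ell)}$ is $e^{wI}$. Thus the $c_{jk}$ are the coefficients of the asymptotic expansion in $u$ of

$$c_k(u)=\mathcal M[W_uI^k]/k!.\tag{7}$$

Expanding $e^{-uq}$ in (4) gives

$$W_u=\sum_j(-u)^j\sum_\pi g_\pi N_\pi,\qquad N_\pi=\int_{t_1<\dots<t_{2j}}\prod_{(i,i')\in\pi}(d\ell_{t_i},d\ell_{t_{i'}}).\tag{8}$$

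Here $\pi$ runs over all pairings of $2j$ points. The numbers $g_\pi\ge0$ depend neither on the path nor on $d$.

For a path that never moves, $N_\pi$ takes its largest value $T^{2j}/(2j)!$, and $W_u=\Omega(\sqrt u\,T)$ for an entire function $\Omega$. Lemma 1 for a single site without Laplacian reads

$$\int_0^\infty e^{-rT}\Omega(T)\,dT=-2\frac{Z_0'(r)}{Z_0(r)}\quad(r>\sqrt2),\qquad Z_0(r)=\int e^{-r\phi^2/2-\phi^4/8}d\phi .\tag{9}$$

The following estimate is of a known type [15]. It is proved in Appendix A.

**Lemma 2.** *For $\xi<\kappa$ and sufficiently small $\epsilon>0$, $\mathcal M[e^{\xi\|\ell\|+\epsilon T}]<\infty$. Moreover $\mathcal M[\|\ell\|^r]=r!\,\kappa^{-r}e^{o(r)}$, so that $c_k(0)=k!\,S^{-k}e^{o(k)}$.*

Introduce the probability measure $\mathcal M_k[\,\cdot\,]=\mathcal M[\,\cdot\,I^k]/\mathcal M[I^k]$ and the ratio

$$h_k(y)=c_k(y/k^2)/c_k(0)=\mathcal M_k[W_{y/k^2}].$$

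The next lemma shows that high orders in the disorder are governed by the one-site model in every dimension. It needs neither uniqueness nor nondegeneracy of a minimizer in (3).

**Lemma 3.** *For $0\le\epsilon\le m^2/2$ and $k\geq1$, $\mathcal M_k[e^{\epsilon T}]\le e^{C\epsilon k}$. For each $y>0$, $h_k(y)\to\Omega(2\sqrt y/\kappa)$ as $k\to\infty$.*

*Proof.* The bound $\|\ell\|\le T$ and Lemma 2 give $\mathcal M_k[e^{m^2T/2}]\le C^k$. Jensen's inequality then gives the first claim.

The moments $M_r=\mathcal M[\|\ell\|^r]$ are log-convex. So $\ln(M_{r+1}/M_r)$ lies between the mean slopes of $\ln M_r$ over $[(1-\epsilon)r,r]$ and $[r,(1+\epsilon)r]$. Lemma 2 yields $M_{r+1}/M_r\sim r/\kappa$. By its first two moments, $\|\ell\|/k\to2/\kappa$ in $\mathcal M_k$-probability.

Next we show that the curve $t\mapsto\ell_t$ is nearly straight. Let $Y_t=\|\ell_t\|+\|\ell-\ell_t\|$ and $Y=\max_tY_t$. Since $Y_t$ is 2-Lipschitz, $e^{\xi Y}\le e^{2\xi}(1+\int_0^Te^{\xi Y_t}dt)$. The Markov property and translation invariance give

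$$\mathcal M\Big[\int_0^Te^{\xi Y_t}dt\Big]=\mathcal M[e^{\xi\|\ell\|}]^2<\infty\qquad(\xi<\kappa).$$

Hence $\mathcal M[Y^{2k}]\le M_{2k}e^{o(k)}$. The $\mathcal M_k$-probability that $Y>(1+\epsilon)\|\ell\|$ is therefore at most $(1+\epsilon)^{-2k}e^{o(k)}$.

With $\hat e=\ell/\|\ell\|$ we have $\|\ell-\ell_t\|\ge\|\ell\|-(\ell_t,\hat e)$, so

$$\big\|\ell_t-\|\ell_t\|\hat e\big\|^2=2\|\ell_t\|\big(\|\ell_t\|-(\ell_t,\hat e)\big)\le2\|\ell\|\,(Y-\|\ell\|).$$

Thus $\delta=\max_t\|\ell_t-\|\ell_t\|\hat e\|$ satisfies $\delta/k\to0$ in probability.

In $N_\pi$, replace $\ell_t$ by $\|\ell_t\|\hat e$ in one variable at a time, integrating that variable first. Both curves are 1-Lipschitz, so each replacement costs at most $2\delta T^{2j-1}$. This gives

$$\big|N_\pi-\|\ell\|^{2j}/(2j)!\big|\le4j\,\delta\,T^{2j-1}.$$

By the first claim $T/k$ is tight. Therefore $k^{-2j}N_\pi\to(2/\kappa)^{2j}/(2j)!$ in probability.

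Where $T/k$ is bounded, the series (8) at $u=y/k^2$ is dominated by the absolutely convergent series of $\Omega$. So $W_{y/k^2}\to\Omega(2\sqrt y/\kappa)$ in probability. Its second moments are bounded, by (5) and the first claim, and hence the means converge. ∎

## IV. The resummation and the results

We use the two-constants theorem [17] several times. If a holomorphic function is bounded by $K$ in a domain and by $\epsilon$ on part of the boundary, then it is bounded at $z$ by $K^{1-\theta}\epsilon^\theta$, where $\theta$ is the harmonic measure of that part seen from $z$.

We also need the functions

$$E_n(z)=\sum_i\frac{z^i}{i!\,(n+i)!},\qquad E_n'=E_{n+1},\qquad |E_n(z)|\le\frac{e^{2\,\mathrm{Re}\sqrt z}}{n!}.\tag{10}$$

The bound follows from Poisson's integral for the Bessel function.

### A. Fixed ratio of the couplings

Let $\mathcal P=\{z:\mathrm{Re}\sqrt z<\sqrt S\}=\{z:|z|+\mathrm{Re}\,z<2S\}$. This is the convex interior of a parabola with vertex $S$. Shifts to the left map it into itself.

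**Theorem 1.** *Let $d\ge1$ and $m>0$.*

*(a) $B$ is holomorphic in $D=\{(a,b):b\in\mathcal P,\ b-a\in\mathcal P\}$.*

*(b) $B$ has no holomorphic continuation from $D$ to any point $(a,S)$ with $a>0$.*

*(c) At fixed $\lambda=w/u>0$, the Borel transform $t\mapsto B(t/\lambda,t)$ is analytic on $[0,S)$. It is singular at $t=S$ for all $\lambda$ outside a set of zero logarithmic capacity, and for these $\lambda$ the series is not Borel summable.*

A set of zero capacity has Hausdorff dimension zero. In particular, there is no interval of disorder strengths, however weak, on which fixed-ratio Borel summation is valid.

*Proof of (a).* Transforming $(-u)^ne^{wI-uq}$ term by term gives

$$B(a,b)=\sum_n(-a)^n\,\mathcal M\Big[\int d\rho_n\,E_n(bI-aq)\Big].\tag{11}$$

On a compact subset of $D$, convexity of $\mathcal P$ and $0\le q\le I$ give $2\,\mathrm{Re}\sqrt{bI-aq}\le\xi\|\ell\|$ with some $\xi<\kappa$. For any $u_1>0$, (5) gives

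$$\sum_n\frac{|a|^n}{n!}|\rho_n|\le e^{|a|/u_1+\sqrt{2u_1}\,T}.\tag{12}$$

Take $u_1$ small. By (10) and Lemma 2, (11) converges locally uniformly in $D$.

*Proof of (b).* Suppose that $B$ continues to $(a_0,S)$ with $a_0>0$. All other points $(a_0,b)$ with $|b|\le S$ lie in $D$. So $B$ is holomorphic near a closed bidisc $|a-a_0|\le2\delta$, $|b|\le S+\delta$, with $0<2\delta<a_0$. Writing $B=\sum_kQ_k(a)b^k$, we obtain

$$|Q_k(a)|\le C(S+\delta)^{-k}\qquad(|a-a_0|\le2\delta).\tag{13}$$

By (11), $Q_k(a)=\sum_n(-a)^n\mathcal M[\frac{I^k}{k!}\int d\rho_nE_{n+k}(-aq)]$. Use (10), then (12) with $u_1=k^{-1/2}$, then Lemma 3. For all $a>0$ and large $k$ this gives

$$|Q_k(a)|\le\frac{c_k(0)}{k!}\,e^{a\sqrt k+Ck^{3/4}}.\tag{14}$$

Termwise integration, justified by (5) and (10), gives

$$c_k(u)=\int_0^\infty e^{-t}t^kQ_k(ut)\,dt\qquad(0<u<m^4/2).$$

Take $u=a/k$ with real $a$, $|a-a_0|\le\delta$. For $|t/k-1|\le\delta/(a_0+\delta)$, apply (13) and Lemma 2. For the remaining $t$, apply (14) and the exponential tail bound of the gamma distribution. Both parts are at most $c_k(0)e^{-ck}$. Thus, for large $k$,

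$$|h_k(y)|\le e^{-ck}\qquad\text{for }y/k\in[a_0-\delta,a_0+\delta].\tag{15}$$

We now transfer this bound to $y$ of order one. In the half-disc $\mathrm{Re}\,y>0$, $|y|<2a_0k$, (5) and Lemma 3 show that $h_k(y)e^{-C\sqrt y}$ is holomorphic and bounded by $1$, for a suitable $C$.

Rescale the half-disc by $1/k$ and slit it along $[a_0-\delta,a_0+\delta]$. By Hopf's lemma, the harmonic measure of the slit at a small $x>0$ is at least $c'x$. The two-constants theorem and (15) give $|h_k(y)|\le e^{C\sqrt y-cc'y}$ for fixed $y>0$ and large $k$. By Lemma 3,

$$|\Omega(T)|\le e^{CT-cT^2}\qquad(T>0).$$

The left side of (9) is then entire in $r$, so $Z_0$ has no zeros. But $Z_0$ is entire of order two, and by Hadamard's theorem it would be the exponential of a polynomial. This contradicts $Z_0(r)\sim\sqrt{2\pi/r}$ as $r\to+\infty$.

*Proof of (c).* Analyticity on $[0,S)$ follows from (a). Put $z=1/\lambda$, and suppose that $B(zt,t)$ continues through $t=S$ for a set of $z>0$ of positive capacity. A countable union of sets of zero capacity has zero capacity. So there are $r<S/3$ and a set $\mathcal E$ of positive capacity, inside a compact interval of $(0,\infty)$, for which the continuation covers $|t-S|<3r$.

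Expand $B(zt,t)=\sum_kp_k(z)(t-S+r)^k$. By (a), the functions $k^{-1}\ln|p_k|$ are subharmonic and uniformly bounded above in a complex neighbourhood of that interval. Their upper limit is at most $-\ln(2r)$ on $\mathcal E$.

By the Brelot–Cartan theorem [17], such an upper limit equals its upper semicontinuous regularization outside a set of zero capacity. It is therefore below $-\ln(1.8r)$ near some $z_0\in\mathcal E$. By Hartogs' lemma the expansion converges uniformly for $z$ near $z_0$ and $|t-S+r|\le1.5r$. This continues $B$ to $(z_0S,S)$, contrary to (b). ∎

### B. Summation in two steps

Following Ref. [8], define the second Borel image

$$\mathcal B(t)=\sum_kc_k(u)\,t^k/k!,$$

and let $\mathcal B_\Lambda$ be its finite-volume version.

**Theorem 2.** *Let $d\ge1$ and $0<u<m^4/2$.*

*(a) For every $k$, the series $\sum_jc_{jk}u^j$ is Borel summable to $c_k(u)$. The same holds in finite volume.*

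*(b) $\mathcal B$ converges near $0$ and continues analytically to a neighbourhood of $[0,\infty)$.*

*(c) For finite $\Lambda$ and all $w>0$, $\ \mathbb EF_\Lambda=w^{-1}\int_0^\infty e^{-t/w}\mathcal B_\Lambda(t)\,dt$.*

*(d) For all $A>\epsilon>0$, as $w\to0$,*

$$\chi(u,w)=\frac1w\int_0^Ae^{-t/w}\mathcal B(t)\,dt+O\big(e^{-(A-\epsilon)/w}\big).\tag{16}$$

The proof uses two lemmas from Appendix A. The first keeps the zeros of the partition function away from real disorder configurations, uniformly in the volume, provided that distance is measured in $\ell^2$.

**Lemma 4.** *There is an increasing polynomial $K$, independent of $\Lambda$, with the following property. Let $\psi=\psi'+\psi''$ be real, with $\|\psi'\|_\infty\le m^2/4$ and $\|\psi''\|\le R$. For real $h$ with $\|h\|\le1/K(R)$, $F_\Lambda$ is holomorphic at $\psi+ih$ and $|F_\Lambda(\psi+ih)|\le2K(R)$.*

**Lemma 5.** *For $\Lambda=[-L,L]^d$, $\ 0\le\chi-\mathbb EF_\Lambda\le Ce^{-cL}$, uniformly for small $w$.*

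*Proof of Theorem 2.*

*Step 1: the first summation.* The Borel transform of $\sum_jc_{jk}u^j$ is $\sum_n(-a)^n\mathcal M[\frac{I^k}{k!}\int d\rho_nE_n(-aq)]$. As for (11), it is holomorphic where $-a\in\mathcal P$. Its Laplace integral converges absolutely by (5) and (10), and equals (7). This proves (a).

*Step 2: clusters of impurities.* Write $F_\Lambda=\sum_{X\subset\Lambda}F_X$, where

$$F_X(\psi)=\sum_{X'\subset X}(-1)^{|X\setminus X'|}F_\Lambda(\psi\mathbf 1_{X'}).$$

Let $n=|X|$, and let $\tau(X)$ be the length of the shortest lattice path from $0$ that visits all of $X$. Listing the points in the order visited shows that

$$\sum_{|X|=n}e^{-\epsilon\tau(X)}\le(3/\epsilon)^{dn}\qquad(0<\epsilon\le1).\tag{17}$$

Put $\mu=m^2-\sqrt{2u}$. For $\|\psi\|_\infty\le\mu/4$, (6) and analytic continuation give $F_X=\mathcal M[\mathbf 1_\Lambda W_u\prod_{x\in X}(e^{-\psi_x\ell(x)}-1)]$. Each factor is at most $(4|\psi_x|/\mu)e^{\mu\ell(x)/2}$ in modulus. The product vanishes unless the walk makes at least $\tau(X)$ jumps. Hence

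$$|F_X(\psi)|\le C^{n+1}e^{-c\tau(X)}\prod_{x\in X}|\psi_x| .\tag{18}$$

Now let $\psi',\psi''$ be real, with $\|\psi'\|_\infty\le\mu/8$ and $\|\psi''\|\le R$. By Lemma 4, $F_X(\psi'+s\psi'')$ is holomorphic and bounded by $2^{n+1}K(3R)$ in the rectangle $|\mathrm{Re}\,s|<3$, $|\mathrm{Im}\,s|<\eta=1/(RK(3R))$. On a fixed small disc about $s=0$ it obeys (18). The two-constants theorem and the inequality of arithmetic and geometric means give

$$|F_X(\psi'+s\psi'')|\le C^{n+1}\Big[\big(\|\psi'\|_\infty+R/\sqrt n\big)^ne^{-c\tau(X)}\Big]^\theta\tag{19}$$

for $|\mathrm{Re}\,s|\le2$ and $|\mathrm{Im}\,s|\le\eta/2$. Here $C$ and $\theta>0$ depend on $R$, but not on $X$ or $\Lambda$.

*Step 3: spherical means.* This step extends the one-site formula of Ref. [8]. Let $f$ be $F_X$ or $F_\Lambda$, regarded as a function of $2p$ variables, with a dummy variable added if needed. Let $P(t)$ be $t^{p-1}/(p-1)!$ times the mean of $f$ over the sphere $\|\psi\|^2=2t$. Then

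$$\mathbb Ef=w^{-p}\int_0^\infty e^{-t/w}P(t)\,dt.$$

Comparing Taylor coefficients shows that the Borel image of the $w$-expansion of $\mathbb Ef$ is $\mathcal B_f=P^{(p-1)}$. Integration by parts gives

$$\mathbb Ef=\frac1w\int_0^Ae^{-t/w}\mathcal B_f\,dt-e^{-A/w}\sum_{j=1}^{p-1}\frac{P^{(p-1-j)}(A)}{w^j}+\mathbb E\big[f;\|\psi\|^2>2A\big].\tag{20}$$

For $f=F_\Lambda$, Lemma 4 and Cauchy's estimate show that $P$ is analytic along $[0,\infty)$, with derivatives of polynomial growth. Letting $A\to\infty$ proves (c).

For $f=F_X$, apply (19) with $\psi'=0$, $R=\sqrt{2A}$ and $s=\sqrt{t/A}$. The spherical mean is even in $s$, hence holomorphic in $t$. On a fixed neighbourhood of $[0,A]$, Cauchy's estimate gives

$$|\mathcal B_X(t)|\le C^{n+1}\big[n^{-n/2}e^{-c\tau(X)}\big]^\theta .\tag{21}$$

By (17), $\mathcal B_\Lambda=\sum_X\mathcal B_X$ is bounded there uniformly in $\Lambda$.

Near $t=0$ we have $\mathcal B_\Lambda=\mathcal M[\mathbf 1_\Lambda W_uE_0(tI)]$. For $\Lambda=[-L,L]^d$ this differs from $\mathcal B$ by at most $Ce^{-cL}$. Apply the two-constants theorem to $\mathcal B_\Lambda-\mathcal B_{\Lambda'}$. It shows that $\mathcal B_\Lambda$ converges near $[0,A]$, with error at most $C_Ae^{-c_AL}$. Since $A$ is arbitrary, (b) follows.

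*Step 4: the thermodynamic limit.* Take $L=\lceil w^{-2}\rceil$. By Lemma 5 and Step 3, it suffices to prove (16) for $\mathbb EF_\Lambda$ and $\mathcal B_\Lambda$. Put $l=\ln(1/w)$ and

$$\mathcal X=\{X\subset\Lambda:\ |X|\le l^{-1/2}/w,\ \ \tau(X)\le l^{1/4}/w\}.$$

Equation (17) with $\epsilon=l^{-1/2}$ gives $|\mathcal X|=e^{o(1/w)}$. Also $C^{n}=e^{o(1/w)}$ on $\mathcal X$.

Consider (20) for $f=F_X$. Cauchy's estimate gives $|P^{(p-1-j)}(A)|\le C^{n+1}/j!$, and $\sum_{j<p}w^{-j}/j!\le\epsilon^{-p}e^{\epsilon/w}$ for $\epsilon\le1$. The last term of (20) is at most $C_\epsilon^{n+1}e^{-(A-\epsilon)/w}$, by Lemma 4 and the exponential Chebyshev inequality. Since $\epsilon$ is arbitrary, (16) holds for the sum over $\mathcal X$. It remains to discard the other clusters on both sides.

Let $\psi''$ be the restriction of $\psi$ to the sites of $\Lambda$ where $|\psi_x|>w^{1/4}$, and let $\psi'=\psi-\psi''$. Because $|\Lambda|$ is polynomial in $1/w$, for small $w$

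$$\mathbb E\,e^{\|\psi''\|^2/4w}\le\big(1+3e^{-1/(4\sqrt w)}\big)^{|\Lambda|}\le2 .$$

Choose $R^2=8(A+1)$. The event $\|\psi''\|>R$ has probability at most $2e^{-2(A+1)/w}$. By Lemma 4, $|F_\Lambda-\sum_{\mathcal X}F_X|\le e^{o(1/w)}K(\|\psi\|)$. By the Schwarz inequality, this event contributes $O(e^{-A/w})$.

On the complementary event, (19) holds at $s=1$ with $\|\psi'\|_\infty\le w^{1/4}$. We sum it using (17).

- For $n>l^{-1/2}/w$ we have $R/\sqrt n\le w^{1/4}$. These clusters contribute at most $\sum_n(Cw^{\theta/4})^n\le e^{-c\sqrt l/w}$.
- The other clusters outside $\mathcal X$ have $\tau>l^{1/4}/w$. They contribute at most $e^{-cl^{1/4}/w}$.

The same two estimates, applied to (21), bound $\sum_{X\notin\mathcal X}|\mathcal B_X|$ on $[0,A]$. All these terms are $o(e^{-A/w})$, which proves (d). ∎

## V. Effective critical behavior

Taking $m^2$ as the temperature variable, define the effective exponent $\gamma_{\rm eff}=-\partial\ln\chi/\partial\ln m^2$ as a formal series in $u$ and $w$. One might hope that the singularity cancels in this logarithmic derivative. It does not.

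**Corollary.** *The Borel image of $\gamma_{\rm eff}$ is holomorphic in $(a,b,m^2)$ near every point with $m>0$ and $(a,b)\in D(m)$. It has no holomorphic continuation to any point $(a,S(m),m^2)$ with $a>0$.*

*Proof.* Let $U\subset\mathbb C^2$ be a convex neighbourhood of $0$. For a series $f$ without constant term and $x\in U$, put $\hat f(t)=\partial_tB_f(tx)$. Products of series correspond to convolutions of these functions. On $[0,1]$ the $n$-th convolution power is at most $(\max|\hat f|)^n/(n-1)!$. Hence products, logarithms and exponentials preserve holomorphy of the Borel image in $U$.

By Lemma 2, (11) is also holomorphic in $m^2$. This gives the first claim.

Suppose that the image continues to $(a,S(m_0),m_0^2)$. It is then holomorphic in a convex neighbourhood $U$ of the segment from $0$ to $(a,S(m_0))$, for all $m$ in some interval $[m_0,m_1]$. Since $S(m_1)>S(m_0)$, we may take $U\subset D(m_1)$. The identity

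$$\chi(m_0)=\chi(m_1)\exp\int_{m_0^2}^{m_1^2}\gamma_{\rm eff}\,\frac{dm^2}{m^2}$$

makes the image of $\chi(m_0)$ holomorphic in $U$, contrary to Theorem 1(b). ∎

## VI. Conclusions

The nonsummability suspected in Ref. [2] does occur in the three-dimensional lattice theory. The two-variable Borel image is singular on the half-line $v_0=-\frac32\kappa^2$, $u_0>0$, which every ray of the physical quadrant meets. The zeros of the one-site partition function, identified in Ref. [7], force this singularity in every dimension.

The two-step procedure used in Refs. [3,4] meets no singularity on the positive axis at weak quartic coupling. Taking $A>S$ in (16), it determines $\chi$ with an error much smaller than the weight $e^{-S/w}$ of the rare regions.

The results have the following limits.

- They concern bare lattice series. We have not transferred them to the continuum or minimally subtracted RG functions, and we give no new values of the exponents.
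- Theorem 1 holds at every mass, but Theorem 2 requires $u<m^4/2$, which excludes the critical region.
- We have not shown that the exceptional set of ratios is empty, or that $A=\infty$ is allowed in (16).

## Appendix A: Auxiliary estimates

### a) Proof of Lemma 2

*Upper bound.* Folding the walk onto a torus can only increase $\|\ell\|$, a standard device [15]. Let $\mathcal D(f)=(f,(-\Delta+m^2)f)$. Choose a finitely supported $\zeta$ with $\|\zeta\|=1$ and $\|\nabla\zeta\|$ small, and a torus much larger than its support.

For $f$ on the torus, each $f_z=\zeta(\cdot-z)f$ lifts to $\mathbb Z^d$, and $\sum_zf_z^2=f^2$. On a bond $xy$,

$$\sum_z\big(f_z(x)-f_z(y)\big)^2=\big(f(x)-f(y)\big)^2+f(x)f(y)\sum_z\big(\zeta(x-z)-\zeta(y-z)\big)^2 .$$

With the triangle inequality this gives

$$\kappa\|f\|_4^2\le\kappa\sum_z\|f_z\|_4^2\le\sum_z\mathcal D(f_z)\le(1+\epsilon)\mathcal D(f).$$

Thus $-\Delta+m^2-\xi'h$ is positive definite on the torus whenever $\|h\|=1$ and $\xi'<\kappa/(1+\epsilon)$. By the Feynman–Kac formula, $\mathcal M[e^{\xi'(h,\ell)}]<\infty$.

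On the torus there are finitely many unit vectors $h_i$ with $\|\ell\|\le(1+\epsilon)\max_i(h_i,\ell)$ for all $\ell$. So $\mathcal M[e^{\xi\|\ell\|}]<\infty$ for every $\xi<\kappa$. A factor $e^{\epsilon T}$ only lowers $m^2$, on which $\kappa$ depends continuously. The upper bound on the moments follows.

*Lower bound.* Take a finitely supported near-minimizer $f\ge0$ of (3), and put $h=f^2$ and $\mathcal C=(-\Delta+m^2)^{-1}$. Then

$$\mathcal M[\|\ell\|^r]\ge\mathcal M[(h,\ell)^r]=r!\,m^{-2}\big((\mathcal Ch)^r1\big)(0).$$

The matrix $f\mathcal Cf$ has positive entries on the support of $f$. Its norm is at least $(f,hf)/\mathcal D(f)=1/\mathcal D(f)$. By the Perron–Frobenius theorem the right side is at least $c\,r!\,\mathcal D(f)^{-r}$. ∎

### b) Proof of Lemma 4

For real $\psi$ the model satisfies the Griffiths and Lebowitz inequalities [16]:

$$G(x,y)\ge0,\qquad\langle\phi_x^3\phi_y\rangle\ge0,\qquad 0\le\langle\phi_x^2;\phi_y^2\rangle\le2G(x,y)^2 .$$

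Integration by parts gives

$$\big((-\Delta+m^2+\psi)G\big)(x,y)+\tfrac u2\langle\phi_x^3\phi_y\rangle=\delta_{xy}.\tag{A1}$$

Put $y=x$ and $g_x=G(x,x)$. Using $2G(x,x')\le g_x+g_{x'}$ and $\langle\phi_x^4\rangle\ge g_x^2$, we get $(-\frac12\Delta+m^2)g\le1+\psi^2/2u$. By the maximum principle,

$$g\le\bar g:=(-\tfrac12\Delta+m^2)^{-1}(1+\psi^2/2u),\tag{A2}$$

where the inverse is taken on $\mathbb Z^d$.

Next sum (A1) over $x$, and note that $(-\psi_x-m^2/2)_+\le(\psi''_x)^2/m^2$. This yields

$$\sum_xG(x,y)\le2m^{-2}\big(1+m^{-2}R^2\max\bar g\big)\le K(R),$$

with $K$ a polynomial of degree four.

Let $\Phi=\frac12\sum_xh_x\phi_x^2$. The Lebowitz inequality and the Schur test give $\mathrm{Var}\,\Phi\le\frac12K^2\|h\|^2\le\frac12$. Hence

$$|\langle e^{-i\Phi}\rangle|\ge\langle\cos(\Phi-\langle\Phi\rangle)\rangle\ge\tfrac34 .$$

Given $|\phi|$, the signs of $\phi$ form an Ising ferromagnet, and $\Phi$ depends only on $|\phi|$. Therefore $|\langle\phi_0\phi_ye^{-i\Phi}\rangle|\le G(0,y)$. Summing over $y$ and dividing by $\langle e^{-i\Phi}\rangle$ proves the lemma. ∎

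### c) Proof of Lemma 5

Let $J$ be the adjacency matrix. For $x\in\Lambda_1\subset\Lambda$, the Simon–Lieb inequality for $\phi^4$ ferromagnets [14] states

$$G_\Lambda(x,y)\le G_{\Lambda_1}(x,y)+\sum_{z\in\Lambda_1,\ z'\in\Lambda\setminus\Lambda_1}G_{\Lambda_1}(x,z)J_{zz'}G_\Lambda(z',y).\tag{A3}$$

Call a site bad if $\psi_x<-m^2/2$. The probability $p_w$ of this tends to $0$ with $w$. If $\Lambda_1$ contains no bad site, (A1) gives $G_{\Lambda_1}\le\Gamma_0=(-\Delta+m^2/2)^{-1}$.

Apply (A3) first with $\Lambda_1$ the set of good sites. Apply it again with $\Lambda_1=\Lambda\setminus\{b\}$, starting from $y$. This gives

$$G_\Lambda(x,y)\le\Gamma_0(x,y)+\sum_{b\ \rm bad}(1+\Gamma_0J)(x,b)\,G_\Lambda(b,y),$$

$$G_\Lambda(b,y)\le\bar g_b\big[\delta_{by}+(JG_{\Lambda\setminus\{b\}})(b,y)\big].$$

Iterate these bounds; the iteration stops because $\Lambda$ shrinks. With the exponentially decaying kernel $\Gamma=(1+J)(1+\Gamma_0)(1+J)$,

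$$G_\Lambda(x,y)\le\sum_{n\ge0}\ \sum_{b_1,\dots,b_n\ \rm distinct}\Gamma(x,b_1)\cdots\Gamma(b_n,y)\prod_i\bar g_{b_i}\mathbf 1[b_i\text{ bad}].$$

For distinct $b_i$, (A2) gives $\sum_i\bar g_{b_i}=n/m^2+\sum_z\alpha_z\psi_z^2$, with $0\le\alpha_z\le C$ and $\sum_z\alpha_z\le Cn$. Since $\bar g^4\le24e^{\bar g}$, Gaussian integration gives $\mathbb E\prod_i\bar g_{b_i}^4\le C^n$ for small $w$. The random product above therefore has $L^2$ norm at most $(Cp_w^{1/4})^n$. Summing over $n$,

$$\big(\mathbb E\,G_\Lambda(x,y)^2\big)^{1/2}\le Ce^{-c|x-y|},$$

uniformly in $\Lambda$ and in small $w$.

Finally, apply (A3) to the box $[-L,L]^d$ inside a larger box, sum over $y$, and use the Schwarz inequality. This gives $\chi-\mathbb EF_{[-L,L]^d}\le CL^{d-1}e^{-cL}$. ∎

## References

1. A. B. Harris, J. Phys. C **7**, 1671 (1974).
2. R. Folk, Yu. Holovatch and T. Yavors'kii, Phys. Rev. B **61**, 15114 (2000); cond-mat/9909121.
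3. A. Pelissetto and E. Vicari, Phys. Rev. B **62**, 6393 (2000); cond-mat/0002402.
4. M. V. Kompaniets, A. Kudlis and A. I. Sokolov, Phys. Rev. E **103**, 022134 (2021); arXiv:2011.10782.
5. M. Hasenbusch, F. Parisen Toldin, A. Pelissetto and E. Vicari, J. Stat. Mech. P02016 (2007).
6. A. J. Bray, T. McCarthy, M. A. Moore, J. D. Reger and A. P. Young, Phys. Rev. B **36**, 2212 (1987).
7. A. J. McKane, Phys. Rev. B **49**, 12003 (1994).
8. G. Álvarez, V. Martín-Mayor and J. J. Ruiz-Lorenzo, J. Phys. A **33**, 841 (2000); cond-mat/9910186.
9. J. L. Cardy, J. Phys. C **11**, L321 (1978).
10. V. S. Dotsenko, cond-mat/9809097; cond-mat/0505233.
11. J. Magnen and R. Sénéor, Commun. Math. Phys. **56**, 237 (1977); T. Spencer, ibid. **74**, 273 (1980).
12. J. Magnen and V. Rivasseau, Ann. Henri Poincaré **9**, 403 (2008); arXiv:0706.2457.
13. D. Brydges and T. Kennedy, J. Stat. Phys. **48**, 19 (1987); A. Abdesselam and V. Rivasseau, hep-th/9409094.
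14. D. Brydges, J. Fröhlich and T. Spencer, Commun. Math. Phys. **83**, 123 (1982); B. Simon, ibid. **77**, 111 (1980); E. H. Lieb, ibid. **77**, 127 (1980).
15. F. Castell, Ann. Probab. **38**, 927 (2010); X. Chen, *Random Walk Intersections* (AMS, 2010).
16. B. Simon and R. B. Griffiths, Commun. Math. Phys. **33**, 145 (1973); J. L. Lebowitz, ibid. **35**, 87 (1974).
17. T. Ransford, *Potential Theory in the Complex Plane* (Cambridge University Press, 1995), Chaps. 3 and 4.
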